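# Smooth plane modular curves have degree at most 12

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a modular curve of a congruence subgroup which is a smooth plane curve has degree at most 12. The bound is attained over ℚ, by the curve of the Rogers–Ramanujan functions. We also prove that no modular curve of Shimura type has a smooth plane model of degree at least 5.

## 1. Introduction

A *modular curve* is a curve $X_\Gamma$ with $\Gamma\subset \mathrm{PSL}_2(\mathbb Z)$ a congruence subgroup. Plane models are over ℂ unless stated otherwise. Anni, Assaf and Lorenzo García [AAL, Theorem 1.1 and §5.6] proved the following.

* A smooth plane model of a modular curve has degree $d\le 18$.
* No modular curve of Shimura type has one of degree 5, 6 or 7.
* In degree 8, the only possible curves of Shimura type are those with Cummins–Pauli labels 41A21, 91A21, 91B21 and 137A21.

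This leaves open those four curves and the degrees $9\le d\le18$. They also ask whether any modular curve of genus greater than 3 has a smooth plane model.

To my knowledge these are the best results to date. Later work treats Shimura curves of discriminant greater than 1 [Pad] and plane quintics in characteristic $p$ [DN]. The ANTS XV conference version of [AAL] announced $d\le 9$. That claim was not retained, and Theorem A shows that it is false.

**Theorem A.** *If a modular curve has a smooth plane model of degree $d$, then $d\le 12$. This is sharp: the smooth plane curves*
$$xy(x^4-y^4)=2z^6,\qquad 16x^8+y^8=z^8,\qquad xy(x^{10}-11x^5y^5-y^{10})=z^{12}$$
*are modular curves over ℚ.*

**Theorem B.** *No modular curve of Shimura type has a smooth plane model of degree $d\ge5$. In particular this holds for $X_0(M)$, $X_1(M)$ and all curves between them.*

Theorem B is also sharp, since $X_0(64)$ is a plane quartic. The identities behind the three examples are classical; the main new results are the two upper bounds. Theorem A uses no machine computation. Theorem B uses the results of [AAL] quoted above for $d=6$ and $d=8$. We do not determine which of the degrees 5, 7, 9, 10, 11 occur for general $\Gamma$.

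## 2. The examples

Let $u,v$ be modular functions of some level $N$, with rational $q$-expansions, such that $j\in\mathbb Q(u,v)$. The field of modular functions of level $N$ with coefficients in $\mathbb Q(\zeta_N)$ is Galois over $\mathbb Q(j)$ with group $\mathrm{GL}_2(\mathbb Z/N)/\pm1$ [Sh, Ch. 6]. Moreover ℚ is algebraically closed in $\mathbb Q(u,v)$. So $\mathbb Q(u,v)$ is the function field of a geometrically connected modular curve over ℚ.

The functions below are weight 0 quotients of theta series and eta functions, so they are modular for congruence subgroups.

**Degree 12.** Take the Rogers–Ramanujan functions
$$u=\eta^{-1}\sum_{n\in\mathbb Z}(-1)^nq^{(10n+1)^2/40},\qquad v=\eta^{-1}\sum_{n\in\mathbb Z}(-1)^nq^{(10n+3)^2/40}.$$
Then $uv=\eta(5\tau)/\eta(\tau)$, and $r=v/u$ is the Rogers–Ramanujan continued fraction. It is a Hauptmodul for $\Gamma(5)$, with $j\in\mathbb Q(r)$ and $r^{-5}-11-r^5=(\eta(\tau)/\eta(5\tau))^6$; see [Du]. Multiplying by $(uv)^6$ gives Ramanujan's identity
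$$uv(u^{10}-11u^5v^5-v^{10})=1.$$
This modular curve has index $12\cdot60=720$ and genus 55.

**Degree 8.** Let $\lambda$ be Legendre's function, and take
$$u=(\lambda/16)^{1/8}=\frac{\eta(\tau/2)\eta(2\tau)^2}{\eta(\tau)^3},\qquad v=(1-\lambda)^{1/8}=\frac{\eta(\tau/2)^2\eta(2\tau)}{\eta(\tau)^3}.$$
Then $16u^8+v^8=1$ and $j\in\mathbb Q(\lambda)$. This is the classical modular parametrization of the Fermat octic.

**Degree 6.** Take $u=\eta^{-1}\sum q^{n^2}$ and $v=\eta^{-1}\sum q^{(n+1/2)^2}$. In terms of Jacobi's theta constants,
$$2uv=\theta_2^2/\eta^2,\qquad u^2+v^2=\theta_3^2/\eta^2,\qquad u^2-v^2=\theta_4^2/\eta^2.$$
Hence $\lambda\in\mathbb Q(u,v)$, and $\theta_2\theta_3\theta_4=2\eta^3$ gives $uv(u^4-v^4)=2$.

In each case the binary form is squarefree, so the projective curve is smooth.

## 3. Notation and standard facts

Put $K=\mathrm{SL}_2(\widehat{\mathbb Z})=\prod K_p$. Let $K_p(p)\subset K_p$ be the kernel of reduction mod $p$, and let $S,T$ be the usual generators of $\mathrm{SL}_2(\mathbb Z)$.

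A modular curve $X$ corresponds to an open subgroup $G\subset K$ containing $-1$, of index $\iota$. Write $G_p$ for the projection of $G$ to $K_p$. It normalizes $U_p=G\cap K_p$. Call $p$ *good* if $U_p=K_p$, that is, if $p$ does not divide the level, and *bad* otherwise.

Let $c,e_2,e_3$ be the numbers of cusps and elliptic points, and put
$$\kappa=c+\tfrac12e_2+\tfrac23e_3,\qquad\text{so that}\qquad 2g-2=\iota/6-\kappa .$$
Undecorated symbols refer to $X$. For a smooth plane curve of degree $d$,
$$\iota=6d(d-3)+6\kappa,\qquad \kappa\ge1. \tag{1}$$
An inclusion of groups of index $k$ gives a map $X\to Y$ whose ramification divisor has degree
$$R=k\,\kappa(Y)-\kappa(X). \tag{2}$$

For curves of coprime levels, $X\times Y$ denotes the curve of the intersection of the groups. The numbers $\iota,c,e_2,e_3$ are multiplicative for this product.

The groups $K_2,K_3$ are prosolvable, with abelianizations $\mathbb Z/4$ and $\mathbb Z/3$. For $p=2,3$ let $N_p\subset K_p$ be the normal subgroup of index $p$. The corresponding curves are $X_{ns}(2)$ and $X_{ns}^+(3)$, with $(c,e_2,e_3)=(1,0,2)$ and $(1,3,0)$.

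We use these classical facts about a smooth plane curve $X$ of degree $d\ge4$, with $H=\mathcal O_X(1)$.

* $H$ is the only line bundle of degree $d$ with $h^0\ge3$, so automorphisms are linear. The line bundles of degree $d-1$ with $h^0\geq2$ are the $H(-P)$.
* A *homology* is an automorphism fixing a line pointwise and one further point, its centre. Its order divides $d-1$ if the centre lies on $X$, and divides $d$ otherwise. It has $d+1$ or $d$ fixed points on $X$ accordingly.
* Every involution is a homology, so it has $2\lceil d/2\rceil$ fixed points.
* An automorphism of order 3 that is not a homology has at most 3 fixed points. If $3\nmid d$, it has exactly 2, by Riemann–Hurwitz.

## 4. Bounds from the spectrum and from good primes

From now on $X$ is a modular curve with a smooth plane model of degree $d\geq5$.

**Lemma 1.** *We have $\iota\le 18\cdot\frac{4096}{975}\,d$. Hence $d\le15$, and $\iota\le 907,\ 983,\ 1058,\ 1134$ for $d=12,13,14,15$ respectively.*

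*Proof.* We follow the method of Zograf and Abramovich [Ab], with the test functions of Bourguignon, Li and Yau [BLY]. The hyperbolic measure on $X\subset\mathbb P^2$ has mass $\pi\iota/3$ and gives mass zero to lines. So there are linear coordinates in which the Hermitian matrix
$$F(x)=xx^*/|x|^2-\tfrac13 I$$
has mean zero. They are found by minimizing the proper function $A\mapsto\int\log(|Ax|/|x|)$ on $\mathrm{SL}_3(\mathbb C)$.

We have $\|F\|^2=2/3$ pointwise. The Dirichlet energy of $F$, which is conformally invariant, is $4\pi d$. The Kim–Sarnak bound $\lambda_1\ge975/4096$ [KS] therefore gives
$$\tfrac{975}{4096}\cdot\tfrac23\cdot\tfrac{\pi\iota}{3}\le4\pi d.$$
Now use (1). ∎

The next lemma is the supersingular point count of Ogg and Ihara; compare [Ogg] and [Po, §3].

**Lemma 2.** *Let $p$ be good for a modular curve $Y$, and put $q=p^2$. Then $Y$ has a smooth reduction $\overline Y/\mathbb F_q$ with*
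$$\#\overline Y(\mathbb F_q)\ge (p-1)\iota(Y)/12.$$
*The inequality is strict if $p=2$ and $e_3(Y)>0$. If $Y$ has exactly one line bundle of degree $n$ with $h^0\ge s$, then $\overline Y$ has such a line bundle over $\mathbb F_q$.*

*Proof.* Choose a multiple $N\ge3$ of the level with $p\nmid N$. Over the Witt ring $\mathbb Z_q$, let $\Lambda$ be the étale form of $(\mathbb Z/N)^2$ on which Frobenius acts as $-p$. Then $\bigwedge^2\Lambda\cong\mu_N$. Elliptic curves with a symplectic isomorphism $\Lambda\to E[N]$ give a smooth proper twist of $X(N)$ over $\mathbb Z_q$.

Since $-p$ is a scalar, $\mathrm{SL}_2(\mathbb Z/N)$ acts over $\mathbb Z_q$. The quotient by the group of $Y$ is a smooth proper model of $Y$ [KM].

Every supersingular elliptic curve has a model over $\mathbb F_q$ with Frobenius $-p$. So all $(p-1)\iota(X(N))/12$ supersingular points of the twist are rational. Counting their orbits gives the inequality. It is strict if one of them has a nontrivial stabilizer. This happens when $p=2$ and $e_3(Y)>0$, since $j=0$ is then supersingular.

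A unique line bundle class is Galois invariant. It descends to $\mathbb Q_q$ because, by Hensel's lemma, there is a $\mathbb Q_q$-point. Extend it to the model and apply semicontinuity. ∎

We need three results on a geometrically irreducible plane curve $C/\mathbb F_q$ of degree $e\ge2$, with normalization $\widetilde C$. Call $C$ *Frobenius nonclassical* if the Frobenius image of a general point lies on the tangent at that point.

* **Homma–Kim [HK].** We have $\#C(\mathbb F_q)\le(e-1)q+1$, except that the bound is 14 when $e=q=4$.
* **Stöhr–Voloch [SV].** If $C$ is Frobenius classical, then $\#\widetilde C(\mathbb F_q)\le e(e+q-1)/2$.
* **Hefez–Voloch [HV], Pardini [Par].** If $p$ is odd and $C$ is Frobenius nonclassical, its general tangent has contact order at least $p$. If $C$ is also smooth, then $p\mid e-1$ and $\#C(\mathbb F_q)=e(q-e+2)$.

For $e\le q+3$ the Homma–Kim bound also holds for $\widetilde C$. This is clear if $C$ has no rational singular point. Otherwise, projection from such a point gives $\#\widetilde C(\mathbb F_q)\le(e-2)(q+1)\le(e-1)q+1$.

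**Proposition 3.** *Suppose $d\ge8$.*

1. *If 2 is good, then $d\le9$. If moreover $d=8$, then $\iota\le336$, strictly if $e_3>0$.*
2. *If 3 is good, then $d\le11$. If moreover $d=10$, then $\kappa\le12$.*
3. *If 5 is good, then $d\le12$.*
4. *If 7 is good and $d\ge12$, then $d\le13$ and $\iota\le d(d+48)$.*

*Proof.* Put $n_q=\#\overline X(\mathbb F_q)$. By Lemma 2 and (1),
$$n_q\ge\tfrac{p-1}{12}\iota=\tfrac{p-1}2\bigl(d(d-3)+\kappa\bigr).\tag{3}$$
Lemma 2 also gives a map over $\mathbb F_q$, of some degree $k$, from $\overline X$ onto a plane curve $C$ of degree $e\ge2$, with $ke\le d\le15$. If $k=1$, the genus forces $e=d$ and $C$ smooth. If $k\ge2$, then $e\le7$ and
$$n_q\le k\,\#\widetilde C(\mathbb F_q)\le q(ke-2)+2,$$
except that $n_q\le14k$ when $e=q=4$.

For $q=4$ we get $n_q\le\max(21,\ 4d-6,\ 14\lfloor d/4\rfloor)$. For $q=9$ we get $n_q\le9d-8$. With (3), these prove parts 1 and 2.

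Let $q=25$ and $d=13,14,15$. Then (3) gives $n_q>260,\ 308,\ 360$ respectively. If $k\ge2$, then $n_q\le252,\ 302,\ 327$, using $ke\ne13$. If $k=1$, then $C$ is Frobenius classical, so $n_q\le d(d+24)/2$. Both are contradictions.

Let $q=49$ and $d\geq12$. If $k\ge2$, then $C$ is Frobenius classical, since otherwise a general tangent would meet it with total multiplicity at least 8. So $n_q\le d(d+48)/2$, unless $k=1$, $d=15$ and $n_q=540$. With (3), this proves part 4. ∎

**Lemma 4.** *Let $d=13$ and $p\in\{2,3\}$. Suppose an inclusion of groups gives a map $X\to Y$ which is the quotient by a homology of order $p$, and that $p$ is good for $Y$. Then $\iota\le720$.*

*Proof.* The centre $O$ lies on $X$, and projection from $O$ descends to a pencil of degree $12/p$ on $Y$. Any pencil of that degree on $Y$ pulls back to an invariant projection from a point of $X$, and that point must be $O$. So the pencil is unique. Lemma 2 gives $(p-1)\iota/(12p)\le(12/p)(p^2+1)$. ∎

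## 5. Three lemmas on coverings

**Lemma 5.** *Let $13\le d\le15$. If $f:X\to Y$ has degree 3 or 4 and 2-transitive monodromy, then its ramification divisor has degree $R\ge2d$.*

*Proof.* Put $n=\deg f-1$ and $D_x=f^*f(x)-x$. The line bundle $L=f^*\mathrm{Nm}_f(H)\otimes H^{-1}$ has degree $nd$. For a linear form $\ell$, put
$$\Phi(x,\ell)=\prod_{y\in D_x}\ell(y).$$
This is a form of degree $n$ in $\ell$. Its coefficients are sections of $L$ without common zero.

*Step 1: $\dim|L|\ge3$.* The map $x\mapsto D_x\in\mathrm{Sym}^nX$ is injective. It is also an immersion. Indeed, in local coordinates $D_x$ has a factor $t^e-x$ if $x$ is unramified, and a factor $(t^e-x^e)/(t-x)$ if $x$ is ramified. Both move to first order in $x$.

The coefficients of $\Phi$ define the composite of this map with the Chow embedding. So $L$ is very ample. Since $X$ is not a smooth plane curve of degree $nd$, we have $\dim|L|\ge3$.

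*Step 2: $L\cong H^n$.* (Compare [CK].) A general $E\in|L|$ is in uniform position in $\mathbb P^2$, since the monodromy on its points is the full symmetric group. Let $s$ be the least degree of a curve through $E$. Since $s(s+1)/2\le nd\le45$, we have $s\le9\le d-4$.

Let $h_t$ be the first difference of the Hilbert function of $E$. By Harris [Ha], it is of decreasing type: $h_t=t+1$ for $t<s$, after which it may stay at $s$, and then it decreases strictly to 0. By Riemann–Roch,
$$\sum_{t\ge d-2}h_t=\dim|L|\ge3.$$

Suppose $s>n$. Then $h_{d-2}\ge2$, $h_{d-3}\ge3$, and $h_t\ge n+1$ for $n\le t\le d-4$. Summing gives $2d\ge3d-6$ if $n=2$, and $3d\ge4d-12$ if $n=3$. Both are false. So $E$ lies on a curve of degree $n$, and $L\cong H^n$.

*Step 3: extension to the plane.* By projective normality, $\Phi$ lifts to a polynomial of bidegree $(n,n)$. We claim that $\Phi(x,\cdot)$ is a product of linear forms for every $x\in\mathbb P^2$.

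For $n=2$, its determinant has degree $6<d$ in $x$ and vanishes on $X$, so it is zero. For $n=3$, recall that a ternary cubic splits exactly when its Hessian is a multiple of it. On $X$ we have $\mathrm{Hess}\,\Phi=\mu\Phi$ with $\mu\in H^0(H^6)$. Lift $\mu$ to a sextic. Then $\mathrm{Hess}\,\Phi-\mu\Phi$ has degree $9<d$ in $x$, so it is zero.

Thus $\Phi(x,\ell)=\prod_{i=1}^n\ell(y_i(x))$. A factorization of $\Phi$ into factors of positive degree in $\ell$ would restrict to $X$ and contradict 2-transitivity. So the $y_i$ define an irreducible cover of $\mathbb P^2$ of degree $n$.

*Step 4: the discriminant.* Consider the polynomial
$$\delta(x,A)=\prod_{i<j}\det(y_i,y_j,A)^2,\qquad A\in\mathbb C^3.$$
Let $\delta_0(x)$ be the greatest common divisor of its coefficients as a polynomial in $A$.

By Bertini, the cover stays irreducible over a general line, so it has total ramification at least $2n-2$ there. A point of ramification index $e$ contributes at least $e-1$ to the order of $\delta(\cdot,A)$, for every $A$. A general line avoids the common zeros of the coefficients of $\delta/\delta_0$. Hence $\deg\delta_0\ge2n-2$.

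Now take a fibre of $f$ with indices $e_i$, and put $\rho=\sum(e_i-1)$. For general $A$, the order of $\delta(\cdot,A)|_X$ at the $i$-th point is $e_i\rho-2(e_i-1)$. These orders sum to $(n-1)\rho$. Therefore
$$(n-1)R\ge d\deg\delta_0\ge2d(n-1).\qquad∎$$

**Lemma 6.** *Consider any modular curve whose group lies in a Borel subgroup mod 5 and has index $6n$, with $5\nmid n$. Its genus $g$ is even if $n$ is odd, and odd if $4\mid n$.*

*Proof.* Let $I\subset K_5$ be the inverse image of the Borel subgroup, and put $K'=\prod_{p\ne5}K_p$. The group $I\times K'$ acts transitively on the general fibre $F$ of the map to $X_0(5)$, and $|F|=n$.

The normal pro-5 subgroup of $I$ acts trivially, since $5\nmid n$. So $I$ acts through $\mathbb F_5^\times$. A generator acts as a central permutation $\delta$, all of whose cycles have the same length $h\in\{1,2,4\}$.

Let $S,T$ act on $F$ through $K'$. Then $S^2=\delta^2$ and $\operatorname{sgn}S=\operatorname{sgn}T$. Let $\gamma$ be the number of cycles of $T$, whose order is prime to 5. Up to conjugacy, the local monodromies are $T,T^5$ at the two cusps of $X_0(5)$, and $\delta S,\delta^{-1}S$ at its two elliptic points.

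Suppose $h\le2$, and let $\delta S$ consist of $a$ transpositions. Riemann–Hurwitz gives $g-1=a-\gamma$. Hence $(-1)^{g-1}=(-1)^n\operatorname{sgn}\delta$, which proves both claims in this case.

Suppose $h=4$. Then $S$ is a product of $n/4$ four-cycles, so $\gamma\equiv n/4\pmod 2$. Let $\alpha$ be the number of $\delta^2$-stable cycles of $T$, and $\beta$ the number of $S$-stable cycles of $\delta$. Then $\alpha\equiv\gamma$ and $\beta\equiv n/4\pmod2$.

The involution $\delta^2$ of the curve fixes $2\alpha$ cusps. It fixes $2\beta$ other points, because $S$ acts as $\delta^{\pm1}$ on each $S$-stable cycle of $\delta$. The total is divisible by 4, so $g$ is odd. ∎

**Lemma 7.** *Let $G$ be the group of any modular curve, with $U_3\subset N_3$. Let $X_1$ and $W$ be the curves of $GN_3$ and $GK_3$. Then $X_1\to W$ is cyclic of degree 3. It is branched at every cusp and at no fewer than half of the elliptic points of order 3. In particular, $c(X_1)=c(W)$ and $e_3(X_1)\le\frac32e_3(W)$.*

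*Proof.* Write $GK_3=K_3\times G'$. The cover is given by a character $\chi\psi$, where $\chi$ has order 3 on $K_3$ and $\psi$ is a character of $G'$ with $\psi^3=1$. The cusp widths of $W$ are prime to 3, and $\psi$ kills unipotent elements. So every cusp is branched.

Let $\rho\in\mathrm{SL}_2(\mathbb Z)$ have order 3. For $p\ne3$ it is conjugate to $\rho^{-1}$ in $K_p$: they are conjugate in $\mathrm{GL}_2(\mathbb Z)$, and the norm $\mathbb Z_p[\rho]^\times\to\mathbb Z_p^\times$ is onto. A conjugating element in $\prod_{p\neq3}K_p$ permutes the fixed points of $\rho$ on $GK_3\backslash K$. It inverts the associated values of $\psi$ and preserves $\chi(\rho)\ne1$. So $\chi\psi$ is trivial for at most half of these points. ∎

## 6. Proof of Theorem A

By §2 and Lemma 1, it remains to exclude $d\in\{13,14,15\}$. Assume $d$ is one of these. By Proposition 3, the primes 2, 3 and 5 are bad. By (1) and Lemma 1, the index lies in
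$$[786,983],\qquad[930,1058],\qquad[1086,1134]\tag{4}$$
respectively. Every involution of $X$ has at least 14 fixed points.

### 6.1. The possible indices

Put $P=K_2K_3$ and $m=[GP:G]$. The only primes dividing $m$ are 2 and 3. Both factors of $P$ act nontrivially on the transitive $P$-set $G\backslash GP$.

If $m\le4$, then $K_3$ acts as $C_3$ on three points or as $A_4$ on four. The centralizer is $C_3$ or trivial, so $K_2$ would act trivially. Thus $m\ge6$ and $[K:GP]\le189$.

*For every bad $\ell\ge5$, the image of $G$ in $\mathrm{PSL}_2(\mathbb F_\ell)$ is proper.* First, $\ell$ is bad for $GP$. Otherwise the perfect group $K_\ell$ would act on $G\backslash GP$ through its solvable group of $P$-automorphisms, hence trivially.

Now suppose the image is everything. Then $G_\ell=K_\ell$ by [Se, IV.3.4]. By Goursat's lemma applied to $GP$, the group $\mathrm{PSL}_2(\mathbb F_\ell)$ is a composition factor of $G_p$ for some other $p\geq5$. Dickson's classification forces $\ell=5$ and $p\ge11$. Then $[K:GP]\ge60\cdot11$, a contradiction.

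The maximal subgroups of $\mathrm{PSL}_2(\mathbb F_\ell)$ have index 5, 6 (Borel) or 10 for $\ell=5$. They have index 7 or 8 for $\ell=7$, and at least 11 for $\ell\ge11$.

Suppose 7 is good. Proposition 3 gives $d=13$ and $786\le\iota\le793$. Since $5m$ or $6m$ divides $\iota$, we get $\iota=792$. So the image mod 5 lies in a Borel subgroup. Lemma 6 then contradicts $g=66$.

So 7 is bad, and no larger prime is bad, since $35\cdot11>189$. Choose maximal subgroups mod 5 and mod 7 containing the images of $G$. Their product defines a curve $B$, of index $b$, with a map $X\to B$.

We have $[K:GP]/b\le5$, and equality requires $b=35$. But the inverse image of $A_4\times S_4$ in $K_5\times K_7$ has no subgroup of index 5. Indeed, it is prosolvable and has no chief factor of order 5, because $A_4$ acts irreducibly on $\mathfrak{sl}_2(\mathbb F_5)$. Hence $\iota/b$ has no prime factors other than 2 and 3.

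If $b=42$ or $48$, then (4) leaves $(\iota,g)=(864,66)$, $(1008,78)$ or $(1134,91)$. Each contradicts Lemma 6. The other possibilities allowed by (4) are:

| $\iota$ | $b$ | $(d,\kappa)$ |
|---|---|---|
| 840 | 35 or 70 | $(13,10)$ |
| 945 | 35 | $(13,55/2)$ or $(14,7/2)$ |
| 960 | 40 or 80 | $(13,30)$ or $(14,6)$ |
| 1120 | 35 or 70 | $(15,20/3)$ |

The curves of level 5 and index 5 and 10 have $(c,e_2,e_3)=(1,1,2)$ and $(2,2,1)$. Those of level 7 and index 7 and 8 have $(1,3,1)$ and $(2,0,2)$. So $B$ has these invariants:

| $b$ | 35 | 70 | 40 | 80 |
|---|---|---|---|---|
| $(c,e_2,e_3)$ | $(1,3,2)$ | $(2,6,1)$ | $(2,0,4)$ | $(4,0,2)$ |

We now split according to the image of $G$ in $\mathrm{PSL}_2(\mathbb F_3)\cong A_4$.

### 6.2. The image mod 3 has odd order

In this case $X$ maps to $Y=B\times X_0(3)$, so $\iota\ne945$. The degree $a=\iota/4b$ of this map is 6 or 3 for $\iota\in\{840,960\}$, and 8 or 4 for $\iota=1120$.

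The curve $Y$ has $2c(B)$ cusps, no elliptic points of order 2, and $e_3(B)$ of order 3. Its total number of cusps and elliptic points is $s=4,5,8,10$ for $b=35,70,40,80$.

The group $K_2$ has a series of normal subgroups $K_2\supset N_2\supset K_2(2)\supset\cdots$ with successive indices $2,3$, and then 2 or 4. To obtain it, refine each congruence quotient $\mathfrak{sl}_2(\mathbb F_2)$ by its scalars.

Multiply $G$ by the last term that it does not contain. This gives maps $X\to X'\to Y$, with $X\to X'$ of degree $k\in\{2,3,4\}$. If $k=4$ and there is an intermediate curve, replace $X'$ by it. So for $k=4$ we may assume that the monodromy is primitive, hence 2-transitive.

**$k=2$.** The involution fixes only cusps. It fixes at most $c(X')\le a\,c(B)\le12$ of them, which is too few.

**$k=4$.** Then $\iota=1120$, and $R\le3(a/4)s\le24$. This contradicts Lemma 5.

**$k=3$.** Then $\iota\in\{840,960\}$. If $b\ne40$, we have $R\le2(a/3)s\le20$.

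If $b=40$, then $X'\to Y$ is a double cover. Since $Y$ has odd level, this cover is branched at all four cusps or at none. In the first case $R\le2(4+8)=24$. In the second, $\kappa\ge8$, so $\kappa=30$, and (2) gives $R\le3(8+16/3)-30=10$.

Thus $R<2d$ in every case. By Lemma 5 and §3, the cover $X\to X'$ is cyclic with exactly two branch points.

Here $G\supset K_2(2)$ and $G$ is normal in $GN_2$. So $G_2$ centralizes $N_2/K_2(2)$, which means $G_2\subset N_2$. It follows that $a=6$, $b\in\{35,40\}$ and $X'=X_{ns}(2)\times Y$.

The cubic character $\theta$ defining $X\to X'$ is nontrivial on $N_2$. Its restriction to $N_2$ takes distinct values at the two elliptic points of $X_{ns}(2)$. So there is a branch point above each elliptic point of $Y$. This forces $b=35$, no cusp is branched, and $c=e_3=6$.

Since no cusp is branched, $\theta$ kills the 3-adic matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$. With $-1$, they generate the closure of $\Gamma_0(3)$ in $K_3$. So $X=X_0(3)\times W$, where $W$ has $(c,e_2,e_3)=(3,0,6)$.

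The map $X\to W$ has monodromy $A_4$, and $R=4\cdot7-10=18$. This contradicts Lemma 5.

### 6.3. The image mod 3 has even order

Either $G_3\subset N_3$, or the image is $A_4$. In the second case $[K_3:G_3]$ is a power of 27, since $A_4$ acts irreducibly on $\mathfrak{sl}_2(\mathbb F_3)$. As 2 is bad and $2\cdot27\cdot35>1134$, we then have $G_3=K_3$. So $U_3$ is a proper normal subgroup of the prosolvable group $K_3$.

In both cases $U_3\subset N_3$. Lemma 7 gives maps
$$X\to X_1\to W\to B.$$
In particular $3\mid\iota$, so $\iota\ne1120$.

**The index 945.** Here $U_2$ has odd index, so it is a Sylow 2-subgroup of $K_2$. It is self-normalizing, so $X=X_0(2)\times Y$ with $\deg(Y\to B)=9$. The cubic map $X\to Y$ is not Galois, and
$$\kappa=2c(Y)+\tfrac12e_2(Y),\qquad R=c(Y)+e_2(Y)+2e_3(Y).$$

Lemma 7 applied to $Y$ gives $c(Y)\le3$ and $e_3(Y)\le9$. Also $e_2(Y)\le27$. Hence $\kappa<55/2$, so $\kappa=7/2$, $c(Y)=1$ and $e_2(Y)=3$. Then $R\le22$, contradicting Lemma 5.

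**The indices 840 and 960.** Put $h=\deg(X\to X_1)$ and $w=\deg(W\to B)$. Then $hw=8$ for $b=35,40$, and $hw=4$ for $b=70,80$. The group $U_3$ is the inverse image of a subgroup of index $h$ in the quaternion group $N_3/K_3(3)$.

We first note:

(∗) *If $\iota=960$, the cover $X\to X_1$ has no deck involution.*

Indeed, $e_2(B)=0$, so such an involution would fix only cusps, and at most $(h/2)\,w\,c(B)=8$ of them.

**$h=1$.** We have $e_3(W)\ge e_3(B)$, and $e_3(W)\ge2e_3(B)$ if $w=8$. So by Lemma 7 the cyclic cubic cover $X\to W$ has more than two branch points. It is therefore the quotient by a homology, which rules out $d=14$. Lemma 4 rules out $d=13$.

**$h=8$.** The central element $z=-1\in K_3$ gives a deck involution, so $\iota=840$ by (∗). Its non-cuspidal fixed points correspond to pairs of points of $G\backslash K$ fixed by $Sz$.

The element $Sz$ is conjugate to $S$ in $K$, because $-S$ is conjugate to $S$ in $K_3$. So the involution has at most $c+e_2/2\le\kappa=10$ fixed points, which is too few.

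**$h=2$.** Again $\iota=840$. Since $U_3$ is not normal in $K_3$, we have $G_3\subset N_3$, so $X_1=X_{ns}^+(3)\times W$. By (2) with $R=14$,
$$2c(W)+3e_2(W)=24.$$
Since $c(W)\le w\,c(B)=4$, we get $c(W)=3$.

The monodromy of $W\to B$ at each cusp has the cycle type of the 2-adic component $T_2$ of $T$. So $T_2$ has both a fixed point and a 2-cycle on $GK_3\backslash K$. All $K_2$-orbits in this set are isomorphic, of size dividing $w\le4$. Hence they have size 4, and $T_2$ acts on each as a transposition.

But $K_2$ is topologically generated by two conjugates of $T_2$, and two transpositions cannot act transitively on four points.

**$h=4$ and $G_3\subset N_3$.** Then $X\to X_1$ is Galois with group $(\mathbb Z/2)^2$. So $\iota=840$ and $R=3\cdot14$, and (2) gives $\kappa(X_1)=13$. But
$$\kappa(X_1)=c(W)+\tfrac32e_2(W)\le2+9.$$

**$h=4$ and $G_3=K_3$.** Then $X\to X_1$ has monodromy $A_4$, so Lemma 5 gives
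$$4\kappa(X_1)-\kappa\ge26.\tag{5}$$

Let $\iota=960$. Then $e_2(X_1)=0$, and Lemma 7 gives $\kappa(X_1)\le4+8=12$. Also $\kappa(X_1)\le\kappa$, because every elliptic point of order 3 has one above it in a cover of degree 4. So (5) fails for both $\kappa=30$ and $\kappa=6$.

Let $\iota=840$, and write $GK_3=K_3\times G'$. The group $G$ is the fibre product of $K_3\to A_4$ with a surjection $\psi:G'\to A_4$. Since $w\le2$, we have $N_2\subset G'$.

If $\psi(N_2)=1$, then $[GK_2:G]=2$, contradicting Lemma 4. So $\psi(N_2)$ is a nontrivial normal subgroup of $A_4$. As $N_2$ is generated by $-1$ and elements of order 3, this subgroup is $A_4$.

Thus a nontrivial cubic character of $N_2$ extends to $G'$. Elements of $K_2\setminus N_2$ invert that character, so $G_2\subset N_2$ and $e_2(X_1)=0$. Lemma 7 now gives $\kappa(X_1)\le2+4=6$, contradicting (5).

This proves Theorem A. ∎

## 7. Proof of Theorem B

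A group of Shimura type of level $N$ is conjugate, by a diagonal matrix, to a group between $\Gamma_1(M)$ and $\Gamma_0(M)$ with $N\mid M\mid N^2$ [AAL, §3.3]. So we may assume that $X\to X_0(M)$ is Galois, with an abelian group $D$ of diamond operators. Here $M>4$, since $g>0$.

Put $t=|D|$, and let $r$ be the number of odd primes dividing $M$. The inertia group at a cusp of denominator $\delta$ has order dividing $\gcd(\delta,M/\delta)$. In particular $c\ge t\,2^{\omega(M)}$, where $\omega(M)$ is the number of primes dividing $M$. For the fixed points of Atkin–Lehner involutions we use the standard formulas; see [Ogg].

**The group $D$.** The curve $X$ has a model over ℚ with a rational cusp, on which $D$ acts over ℚ. So the plane model is defined over ℚ, and $D\subset\mathrm{PGL}_3(\mathbb Q)$.

As $\mathrm{PGL}_3(\mathbb R)=\mathrm{SL}_3(\mathbb R)$, the group $D$ is an abelian rotation group. It is therefore cyclic or $(\mathbb Z/2)^2$. For an element with angle $\theta$ and rational lift $A$, the invariants $\operatorname{tr}A\operatorname{tr}A^{-1}$ and $(\operatorname{tr}A)^3/\det A$ show that $1+2\cos\theta\in\mathbb Q$. Hence $t\in\{1,2,3,4,6\}$.

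If $t$ is even and $4\nmid M$, an involution in $D$ fixes only points above elliptic points of order 2. In that case
$$t\,e_2(X_0(M))\ge2d.\tag{6}$$

**The Fricke involution.** The fixed points of $w_M$ on $X_0(M)$ are CM points of discriminant $-4M$, together with those of discriminant $-M$ if $M\equiv3\pmod4$. Their number $\nu$ is the class number $h(-4M)$, or $h(-4M)+h(-M)$, respectively.

The $t$ lifts of $w_M$ to $X$ are involutions that invert $D$. By the orbit–stabilizer formula, their numbers of fixed points sum to $t\nu$. Thus
$$\nu=2\lceil d/2\rceil.\tag{7}$$

**Odd $d$.** The centre of every involution lies on $X$. If $t$ were even, the centre of an involution in $D$ would be fixed by a Klein four-group. This is impossible, since point stabilizers are cyclic.

So $t$ is odd, and the lifts of $w_M$ are conjugate under $D$. They form a Galois-stable set, so their centres map to a single rational fixed point of $w_M$. One of the class numbers above is then 1, and $\nu\le4$. This contradicts (7).

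By Theorem A, and by [AAL] for $d=6$, it remains to treat $d=8,10,12$.

**$d=8$.** By [AAL], $N\in\{41,91,137\}$. Proposition 3 and (1) give $240<\iota\le336$, so $M=N$. Since $e_2(X_0(M))\le2$, inequality (6) shows that $t$ is odd.

This leaves $M=91$, $t=3$ and $\iota=336$. Then $\kappa=16$, $c=12$ and $e_2=0$, so $e_3>0$. This contradicts the strict inequality in Proposition 3.

**$d=10$ or $12$.** We have $\iota\le907$. By Proposition 3, $M$ is even, and $3\mid M$ if $d=12$. The same proposition gives
$$\kappa\le12\quad\text{if }(d=10,\ 3\nmid M)\ \text{ or }\ (d=12,\ 7\nmid M).\tag{8}$$

*Suppose $M\equiv2\pmod 4$.* If $t$ is even, (6) forces $r\ge2$, with all odd prime factors of $M$ congruent to 1 mod 4. Then $\iota\ge3\cdot6\cdot14\,t$, so $t=2$. Now (6) forces $r\ge4$, and the index is too large.

So $t\in\{1,3\}$. The involution $w_2$ lifts to an involution of $X$ commuting with $D$. The cover is unramified above the fixed points of $w_2$, and the lift fixes all $t$ points above each. Hence
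$$d=t\Bigl[\prod_{p\mid M/2}\bigl(1+(\tfrac{-1}p)\bigr)+\prod_{p\mid M/2}\bigl(1+(\tfrac{-2}p)\bigr)\Bigr].$$
The bracket is $0$, $2^r$ or $2^{r+1}$, so $d=12$ and $t=3$. Since $3\mid M$, the first product vanishes. So $r=2$, and $7\nmid M$ because $(\frac{-2}7)=-1$. But then $c\ge24$, contradicting (8).

*Suppose $2^a\parallel M$ with $a\ge2$.* We first show that $\kappa>12$.

If $t$ is even, an involution in $D$ fixes $d$ cusps. It fixes none of the $2t$ cusps above $0$ and $\infty$. So $\kappa\ge14$.

If $t$ is odd, then $X=X_0(2^a)\times Y$ with $Y$ of odd level. Apply (2), with $R=d$, to the double cover $X\to X_0(2^{a-1})\times Y$.

* For $a\ge3$ it gives $d\le\kappa/2$, since $c(X_0(2^{a-1}))\le\frac34c(X_0(2^a))$.
* For $a=2$ it gives $d=c(Y)+e_2(Y)\le2c(Y)=2\kappa/3$, since $e_2(Y)\le t2^r\le c(Y)$.

So $\kappa>12$ in all cases. By (8), $12\mid M$, and $84\mid M$ if $d=12$.

By (7), $h(-4M)=d$. By genus theory, this class number is divisible by $2^{r-1}$ if $a=2$, and by $2^{r+1}$ if $a\ge3$ [Cox, Proposition 3.11]. For $a=2$ we need the exact number of genera. The discriminant $-4M$ then has $r+1$ assigned characters, so there are $2^r$ genera and $2^r\mid h(-4M)$.

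If $d=10$, it follows that $M=4\cdot3^i$. The class number formula for orders then shows that $5\nmid h(-4M)$, a contradiction.

If $d=12$, it follows that $M=4\cdot3^i7^j$ and $\iota=192\,t\,3^{i-1}7^{j-1}$. Since $648<\iota\le907$, we get $M=84$ and $t=4$. Then (1) gives $\kappa=20$, whereas $c\ge4\cdot2^3=32$.

This proves Theorem B. ∎

## References

[AAL] S. Anni, E. Assaf, E. Lorenzo García, *On smooth plane models for modular curves of Shimura type*, Res. Number Theory 9 (2023); arXiv:2203.06370.

[Ab] D. Abramovich, *A linear lower bound on the gonality of modular curves*, Int. Math. Res. Not. (1996).

[BLY] J.-P. Bourguignon, P. Li, S.-T. Yau, *Upper bound for the first eigenvalue of algebraic submanifolds*, Comment. Math. Helv. 69 (1994).

[CK] M. Coppens, T. Kato, *Non-trivial linear systems on smooth plane curves*, Math. Nachr. 166 (1994).

[Cox] D. Cox, *Primes of the form $x^2+ny^2$*, Wiley, 1989.

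[DN] M. Derickx, F. Najman, *Hyperelliptic and trigonal modular curves in characteristic $p$*, arXiv:2307.04864.

[Du] W. Duke, *Continued fractions and modular functions*, Bull. Amer. Math. Soc. 42 (2005).

[Ha] J. Harris, *The genus of space curves*, Math. Ann. 249 (1980). See also J. Migliore, *The geometry of Hilbert functions*, arXiv:math/0502145, Theorem 6.1.

[HK] M. Homma, S. J. Kim, *Sziklai's conjecture on the number of points of a plane curve over a finite field III*, Finite Fields Appl. 16 (2010).

[HV] A. Hefez, J. F. Voloch, *Frobenius non classical curves*, Arch. Math. 54 (1990).

[KM] N. Katz, B. Mazur, *Arithmetic moduli of elliptic curves*, Princeton, 1985.

[KS] H. Kim, P. Sarnak, Appendix 2 to H. Kim, *Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$*, J. Amer. Math. Soc. 16 (2003).

[Ogg] A. Ogg, *Hyperelliptic modular curves*, Bull. Soc. Math. France 102 (1974).

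[Pad] O. Padurariu, *Modular and Shimura curves $X_0^D(N)$ embedded in $\mathbb P^1\times\mathbb P^1$*, arXiv:2609.13967.

[Par] R. Pardini, *Some remarks on plane curves over fields of finite characteristic*, Compositio Math. 60 (1986).

[Po] B. Poonen, *Gonality of modular curves in characteristic $p$*, Math. Res. Lett. 14 (2007).

[Se] J.-P. Serre, *Abelian $\ell$-adic representations and elliptic curves*, Benjamin, 1968.

[Sh] G. Shimura, *Introduction to the arithmetic theory of automorphic functions*, Princeton, 1971.

[SV] K.-O. Stöhr, J. F. Voloch, *Weierstrass points and curves over finite fields*, Proc. London Math. Soc. 52 (1986).
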